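\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\newtheorem*{commentary}{Commentary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
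\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\rank}{rank}
\let\phi\varphi

\title[Nonlinear Dirichlet problems at infinity]{Nonlinear Dirichlet
  problems at infinity\\ on symmetric spaces of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We solve the Dirichlet problem at infinity for the $p$-Laplace and
  minimal surface equations on every Riemannian symmetric space of
  noncompact type, with continuous data on the Furstenberg boundary.
  The solution is unique and extends continuously to the whole
  Furstenberg compactification.  The proof descends to the boundary
  components along harmonic Riemannian submersions.  We also show that
  bounded entire minimal graphs are parametrised by the bounded
  measurable functions on the Furstenberg boundary.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

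The \emph{Furstenberg boundary} of a Riemannian symmetric space
$M=G/K$ of noncompact type is the flag manifold $B=G/P$, where $P$ is
a minimal parabolic subgroup.  Furstenberg \cite{Fur63} proved that
the Poisson integral identifies $L^{\infty}(B)$ with the bounded
harmonic functions on $M$.  Continuous data give functions which are
continuous on a certain compactification $\Mb$ of $M$.

In rank one, $B$ is the sphere at infinity.  In general, $\Mb$ is a
manifold with corners and $B$ is only its deepest corner, of
codimension $\rank M$.  The remainder of $\Mb\setminus M$ is filled
out by \emph{boundary components}, which are symmetric spaces of lower
rank (see \S\ref{sec:compactification}).

We ask whether $B$ plays the same role for the $p$-Laplace equation
\begin{equation}
  \label{eq:p}
  \Div\bigl(|\nabla u|^{p-2}\nabla u\bigr)=0,\qquad 1<p<\infty,
\end{equation}
and for the equation of minimal graphs in $M\times\R$,
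\begin{equation}
  \label{eq:min}
  \Div\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0.
\end{equation}
The Dirichlet problem at infinity for these equations has been studied
at length, for \eqref{eq:p} in \cite{Pan89,Hol02,HLV07} and for
\eqref{eq:min} in \cite{NelRos02,GalRos10,RipTel15,CHR17}.  All of
this work assumes negative curvature or Gromov hyperbolicity, and so
stops at rank one.  Kloeckner--Mazzeo \cite{KloMaz17} have proposed
the study of minimal submanifolds of symmetric spaces of arbitrary
rank, and point out that the choice of compactification is then part
of the problem.  We know of no earlier solution for either equation in
rank at least two, apart from the linear case $p=2$.

The difficulty is that there is no Poisson formula and that the data
are given on a very small part of the boundary.  We overcome it with
an idea of Burstall \cite{Bur24}, who showed that the Iwasawa
decomposition provides harmonic Riemannian submersions from $M$ onto
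rank-one subspaces and used them to pull functions back to $M$.  We
use such submersions in the opposite direction, to push subsolutions
down to the boundary components (Theorem~\ref{th:descent}).  Induction
on the rank then gives a comparison principle with hypotheses on $B$
alone.  From this and a barrier we obtain:

\begin{theorem*}[\S\ref{sec:dirichlet}]
  Let $M$ be any Riemannian symmetric space of noncompact type and let
  $\phi\in C(B)$.  Each of \eqref{eq:p} and \eqref{eq:min} has exactly
  one bounded solution on $M$ with limit $\phi(\xi)$ at every
  $\xi\in B$.  This solution extends continuously to $\Mb$ and solves
  the same equation on every boundary component.
\end{theorem*}

No smaller compactification has this extension property:

\begin{theorem*}[\S\ref{sec:separation}]
  For each of \eqref{eq:p} and \eqref{eq:min}, these solutions
  separate the points of $\Mb$.
\end{theorem*}

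For minimal graphs, a separate argument gives the full analogue of
Furstenberg's theorem.  As far as we know, this is new even for the
hyperbolic plane.

\begin{theorem*}[\S\ref{sec:graphs}]
  Every bounded solution of \eqref{eq:min} on $M$ has admissible
  limits at almost every point of $B$.  Taking these limits is a
  bijection from the set of bounded solutions onto $L^{\infty}(B)$.
\end{theorem*}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Structure theory}
\label{sec:structure}

Our reference for this material is \cite{Hel78}.  Let $G$ be the
identity component of the isometry group of $M$ and $K$ the stabiliser
of $o\in M$.  Take the Cartan decomposition $\g=\fk\oplus\fp$, a
maximal abelian subspace $\fa\leq\fp$ and a system $\Sigma^+$ of
positive restricted roots, with root spaces $\g_{\alpha}$,
multiplicities $m_{\alpha}$ and simple roots $\Pi$.  Write
$H_{\beta}\in\fa$ for the vector dual to $\beta\in\fa^*$ and put
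$\fn=\bigoplus_{\alpha\in\Sigma^+}\g_{\alpha}$.

The group $S=NA$ with Lie algebra $\fs=\fn\oplus\fa$ acts simply
transitively on $M$, and we identify $s\in S$ with $so$.  The metric
is then left-invariant, with $\fa$ and the $\g_{\alpha}$ mutually
orthogonal.

For $\Theta\subset\Pi$, let $\Sigma^{\Theta}$ consist of the positive
roots in the span of $\Theta$ and set
\begin{align*}
  \fn^{\Theta}&=\bigoplus_{\alpha\in\Sigma^{\Theta}}\g_{\alpha},&
  \fa^{\Theta}&=\sum_{\beta\in\Theta}\R H_{\beta},&
  \fs^{\Theta}&=\fn^{\Theta}\oplus\fa^{\Theta},\\
  \fn_{\Theta}&=\bigoplus_{\alpha\in\Sigma^+\setminus\Sigma^{\Theta}}\g_{\alpha},&
  \fa_{\Theta}&=\bigcap_{\beta\in\Theta}\ker\beta,&
  \fs_{\Theta}&=\fn_{\Theta}\oplus\fa_{\Theta}.
\end{align*}
Then $\fs$ is the orthogonal sum of the ideal $\fs_{\Theta}$ and the
subalgebra $\fs^{\Theta}$.  Denoting analytic subgroups by capitals,
we have $S=S_{\Theta}\rtimes S^{\Theta}$, and $A_{\Theta}$ centralises
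$S^{\Theta}$.  The orbit $M_{\Theta}=S^{\Theta}o$ is a totally
geodesic symmetric space of noncompact type and rank $|\Theta|$.  It
is also the orbit of the semisimple group $G^{\Theta}$ whose Lie
algebra is generated by the $\g_{\pm\beta}$, $\beta\in\Theta$.  Define
\begin{equation*}
  \pi_{\Theta}\colon M\to M_{\Theta},\qquad
  \pi_{\Theta}(sm)=m\quad(s\in S_{\Theta},\ m\in M_{\Theta}).
\end{equation*}
For $\Theta=\{\beta\}$, this is the retraction of \cite{Bur24}, whose
harmonicity rests on the following identity.

\begin{lem}
  \label{th:trace}
  If $\beta\in\Theta$, then $\ad H_{\beta}$ has trace zero on
  $\fs_{\Theta}$.  Consequently, for each $\beta\in\Pi$,
  \begin{equation}
    \label{eq:trace}
    \trace_{\fs}\ad H_{\beta}=(m_{\beta}+2m_{2\beta})|\beta|^2>0.
  \end{equation}
\end{lem}
\begin{proof}
  A root belongs to $\Sigma^+\setminus\Sigma^{\Theta}$ exactly when it
  has a positive coefficient on a simple root outside $\Theta$.
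  Reflection in $\beta$ leaves such coefficients alone.  It therefore
  fixes
  $\sum_{\alpha\in\Sigma^+\setminus\Sigma^{\Theta}}m_{\alpha}\alpha$,
  which must then vanish on $H_{\beta}$.  For \eqref{eq:trace}, take
  $\Theta=\{\beta\}$.
\end{proof}

\subsection{The Furstenberg compactification}
\label{sec:compactification}

The (maximal) Furstenberg compactification $\Mb$ is a compact
metrisable $G$-space containing $M$ as a dense open orbit.  We use the
following standard description of it \cite{Osh78,BorJi06}.

Give $M$ the coordinates $(n,y)\in N\times(0,\infty)^{\Pi}$, where the
point $na$ has $y_{\beta}=e^{\beta(\log a)}$.
\begin{enumerate}
\item[(F1)] These coordinates extend to a homeomorphism of
  $N\times[0,\infty)^{\Pi}$ onto an open subset of $\Mb$.
\item[(F2)] Let $F_{\Theta}$ be the set of points $(n,y)$ such that
  $n\in N^{\Theta}$ and $y_{\beta}>0$ exactly for $\beta\in\Theta$.
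  The coordinates $(n,(y_{\beta})_{\beta\in\Theta})$ identify
  $F_{\Theta}$ with $M_{\Theta}$, equivariantly for $G^{\Theta}$.  The
  $G$-translates of $F_{\Theta}$, with the metric of $M_{\Theta}$, are
  the \emph{components of type $\Theta$}.  The components partition
  $\Mb$.  If $F$ has type $\Theta$, then $\Fb\setminus F$ is a union
  of components whose types are proper subsets of $\Theta$.
\item[(F3)] $F_{\emptyset}$ is a point $\xi_0$, whose stabiliser is
  the minimal parabolic subgroup opposite to $N$, and
  $B=G\xi_0=K\xi_0$.  A component $F$ is determined by $\Fb\cap B$.
\end{enumerate}
Thus $M=F_{\Pi}$ is itself a component.  The others are the boundary
components.

For a bounded function $u$ on $M$ and $z\in\Mb$, let $u^*(z)$ and
$u_*(z)$ be the upper and lower limits of $u(x)$ as $x\in M$ tends to
$z$.  Then $u^*$ and $-u_*$ are upper semicontinuous on $\Mb$.

\subsection{Subsolutions}
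\label{sec:subsolutions}

Fix one of the equations \eqref{eq:p}, \eqref{eq:min} and write it as
$\Div\cA(\nabla u)=0$.  The map $\cA$ is continuous, odd and strictly
monotone: $\ip{\cA(\zeta)-\cA(\zeta'),\zeta-\zeta'}>0$ for
$\zeta\neq\zeta'$.  Where $u$ is smooth and $\nabla u\neq0$,
$\Div\cA(\nabla u)$ is a positive multiple of
\begin{equation}
  \label{eq:nondiv}
  \Delta u+\kappa\,\nabla^2u(\nu,\nu),\qquad \nu=\nabla u/|\nabla u|.
\end{equation}
Here $\kappa$ is $p-2$ or $-|\nabla u|^2/(1+|\nabla u|^2)$, so that
$|\kappa|$ has a bound independent of $u$.

A \emph{subsolution} on a Riemannian manifold is a locally Lipschitz
function $u$ such that
\begin{equation*}
  \int\ip{\cA(\nabla u),\nabla\psi}\leq0
\end{equation*}
for all compactly supported Lipschitz $\psi\geq0$.  A
\emph{supersolution} is the negative of a subsolution, and a
\emph{solution} is both.  We quote three facts, from
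\cite{HKM93,Tol84} for \eqref{eq:p} and from \cite{Spr07,GilTru83} for
\eqref{eq:min}.
\begin{enumerate}
\item[(E1)] On a geodesic ball of $M$, any smooth boundary values are
  attained by a solution which is continuous on the closed ball.
  (Geodesic spheres in $M$ are mean convex.)
\item[(E2)] A solution on a unit ball of $M$ with $|u|\leq L$ has
  $|\nabla u|\leq C(L)$ on the concentric ball of radius $1/2$.
  Solutions of \eqref{eq:min} are smooth and obey similar bounds on
  higher derivatives.
\item[(E3)] A non-negative solution on a connected manifold is either
  positive or identically zero.
\end{enumerate}
Since $M$ is homogeneous, (E2) shows that bounded solutions on $M$ are
globally Lipschitz.  The next lemma is also standard, but we give the
short proof.

\begin{lem}
  \label{th:basic}
  On a connected noncompact Riemannian manifold:
  \begin{enumerate}
  \item \label{it:compare} If $u$ is a subsolution, $v$ is a
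    supersolution and $\{u-v\geq\eps\}$ is compact for all $\eps>0$,
    then $u\leq v$.
  \item \label{it:limit} A locally uniform limit of subsolutions with
    locally uniformly bounded gradients is a subsolution.
  \item \label{it:sup} The maximum of two subsolutions is a
    subsolution.  So is the supremum of a uniformly bounded, uniformly
    Lipschitz family of subsolutions.
  \end{enumerate}
\end{lem}
\begin{proof}
  For \eqref{it:compare}, test both inequalities with
  $(u-v-\eps)_+$.  By strict monotonicity this function is constant,
  and it has compact support, so it vanishes.

  For \eqref{it:limit}, let $u_i\to u$, fix a cut-off $\eta\geq0$ and
  let $\eps_i$ be the maximum of $|u_i-u|$ on its support.  Test $u_i$
  with $\eta(u_i-u+\eps_i)$ and use the weak convergence of
  $\nabla u_i$ to get
  \begin{equation*}
    \limsup_{i}\int\eta\,
    \ip{\cA(\nabla u_i)-\cA(\nabla u),\nabla u_i-\nabla u}\leq0.
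  \end{equation*}
  Hence $\nabla u_i\to\nabla u$ locally in measure, and dominated
  convergence applies.

  For \eqref{it:sup}, let $\chi=\min\{1,(u-v)_+/\eps\}$.  Test $u$
  with $\chi\psi$, test $v$ with $(1-\chi)\psi$ and add.  The term
  containing $\nabla\chi$ is non-negative by monotonicity, so
  \begin{equation*}
    \int\ip{\chi\cA(\nabla u)+(1-\chi)\cA(\nabla v),\nabla\psi}\leq0.
  \end{equation*}
  Now let $\eps\to0$.  The supremum of a family as in the statement is
  a locally uniform limit of finite maxima, so \eqref{it:limit}
  finishes the proof.
\end{proof}

\begin{lem}
  \label{th:sandwich}
  Let $\Phi$ be a bounded smooth function on $M$.  There is a bounded
  solution $u$ on $M$ which lies below every supersolution $v\geq\Phi$
  and above every subsolution $v\leq\Phi$.
\end{lem}
\begin{proof}
  Use (E1) to solve on the ball of radius $R$ about $o$ with boundary
  values $\Phi$.  By Lemma~\ref{th:basic}\eqref{it:compare}, the
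  solution $u_R$ satisfies the required inequalities on the ball.  In
  particular, $|u_R|\leq\sup|\Phi|$.  By (E2) and
  Lemma~\ref{th:basic}\eqref{it:limit}, the $u_R$ converge to a
  solution along some sequence $R\to\infty$.
\end{proof}

\section{Descent to the boundary components}
\label{sec:descent}

We first check that $\pi_{\Theta}$ respects the nonlinear equations.
In left-invariant frames, the multiplication map
$S_{\Theta}\times S^{\Theta}\to S$ has differential
\begin{equation*}
  (Y,Z)\mapsto\Ad(m^{-1})Y+Z
\end{equation*}
at $(s,m)$.  Now $\ad Z$ has trace zero on $\fs_{\Theta}$ for every
$Z\in\fs^{\Theta}$: it is nilpotent if $Z\in\fn^{\Theta}$, and
Lemma~\ref{th:trace} covers $Z\in\fa^{\Theta}$.  The Jacobian is
therefore $1$, and the volume measure of $M$ is the product $ds\,dm$
of a left Haar measure on $S_{\Theta}$ and the volume measure of
$M_{\Theta}$.

The slices $sM_{\Theta}$ are orthogonal to the fibres of
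$\pi_{\Theta}$ and project isometrically onto $M_{\Theta}$.  So, if
$f$ is locally Lipschitz on $M_{\Theta}$ and $\psi$ is a test function
on $M$, then
\begin{equation*}
  \int_M\ip{\cA(\nabla(f\circ\pi_{\Theta})),\nabla\psi}
  =\int_{S_{\Theta}}\int_{M_{\Theta}}
  \ip{\cA(\nabla f),\nabla\psi_s}\,dm\,ds,
\end{equation*}
where $\psi_s(m)=\psi(sm)$.  This gives the forward implication below.
The converse follows on taking $\psi$ to be a function of $s$ times a
function of $m$.

\begin{prop}
  \label{th:pullback}
  A locally Lipschitz function $f$ is a subsolution on $M_{\Theta}$ if
  and only if $f\circ\pi_{\Theta}$ is a subsolution on $M$.
\end{prop}

A general subsolution is far from constant on the fibres of
$\pi_{\Theta}$.  However, it becomes so when we take an upper limit
towards $F_{\Theta}$.

\begin{thm}
  \label{th:descent}
  Let $u$ be a bounded Lipschitz subsolution on $M$.  Then $u^*$
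  restricts to a Lipschitz subsolution on every component of positive
  dimension.
\end{thm}
\begin{proof}
  After translating by an element of $G$, we may take the component to
  be $F_{\Theta}$, with $\Theta\neq\Pi$.  For $j\geq1$, put
  \begin{equation*}
    W_j=\{na\in N_{\Theta}A_{\Theta} :
    |\log n|<1/j,\ \beta(\log a)<-j
    \text{ for all }\beta\in\Pi\setminus\Theta\}
  \end{equation*}
  and define, for $x\in M$,
  \begin{equation*}
    u_j(x)=\sup_{s\in W_j}u(sx),\qquad
    \bar u(x)=\lim_{j\to\infty}u_j(x).
  \end{equation*}
  The functions $x\mapsto u(sx)$ are subsolutions with the same bound
  and Lipschitz constant as $u$, and the $u_j$ decrease with $j$.  By
  Lemma~\ref{th:basic}, $\bar u$ is a Lipschitz subsolution on $M$.

  We claim that $\bar u$ is $S_{\Theta}$-invariant.  Fix
  $t=n_1a_1\in S_{\Theta}$.  For $na\in W_i$,
  \begin{equation*}
    nat=n(an_1a^{-1})\,aa_1.
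  \end{equation*}
  Every root $\alpha$ of $\fn_{\Theta}$ has $\alpha(\log a)<-i$, so
  $an_1a^{-1}$ tends to the identity as $i\to\infty$, uniformly on
  $W_i$.  Thus, given $j$, we have $W_it\subset W_j$ for all large
  $i$, whence $\bar u(tx)\leq u_j(x)$.  It follows that
  $\bar u(tx)\leq\bar u(x)$, and replacing $t$ by $t^{-1}$ proves the
  claim.  So $\bar u=f\circ\pi_{\Theta}$, where
  $f=\bar u|_{M_{\Theta}}$, and $f$ is a subsolution by
  Proposition~\ref{th:pullback}.

  It remains to identify $f$ with $u^*$.  Each point of $M$ is
  uniquely $sm'$ with $s=na\in S_{\Theta}$ and
  $m'=n'a'\in S^{\Theta}$, and then $sm'=nn'aa'$.  By (F1), a sequence
  $s_im_i$ converges to the point $z\in F_{\Theta}$ corresponding to
  $m\in M_{\Theta}$ if and only if $m_i\to m$ and $s_i$ eventually
  lies in each $W_j$.  For such a sequence,
  $u(s_im_i)-u(s_im)\to0$ because $u$ is Lipschitz.  Hence
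  $u^*(z)=\bar u(m)=f(m)$.
\end{proof}

We can now propagate an inequality from $B$ to all of $\Mb$.

\begin{thm}
  \label{th:comparison}
  Let $u$ be a subsolution and $v$ a supersolution on $M$, both
  bounded and Lipschitz, and let $F$ be a component.  If
  $u^*\leq v_*$ on $\Fb\cap B$, then $u^*\leq v_*$ on $\Fb$.  In
  particular, if $u^*\leq v_*$ on $B$, then $u\leq v$.
\end{thm}
\begin{proof}
  We induct on $|\Theta|$, where $\Theta$ is the type of $F$.  There
  is nothing to prove if $\Theta=\emptyset$.  Otherwise, (F2) and the
  inductive hypothesis give $u^*\leq v_*$ on $\Fb\setminus F$.  Since
  $u^*-v_*$ is upper semicontinuous, the set of points of $\Fb$ where
  $u^*-v_*\geq\eps$ is a compact subset of $F$, for each $\eps>0$.  By
  Theorem~\ref{th:descent}, applied to $u$ and $-v$, the functions
  $u^*$ and $v_*$ are a subsolution and a supersolution on $F$.  Now
  apply Lemma~\ref{th:basic}\eqref{it:compare}.
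\end{proof}

\begin{rems}
  \leavevmode
  \begin{enumerate}
  \item The vanishing trace in Lemma~\ref{th:trace} says that the
    fibres of $\pi_{\Theta}$ are minimal.  Without it, the equation
    induced on $F_{\Theta}$ would acquire a drift term.  For general
    $\Theta$, the minimality is due to Tamaru \cite{Tam11}, and
    Dom\'{\i}nguez-V\'azquez \cite{Dom15} used it to extend
    submanifolds from $M_{\Theta}$ to $M$.
  \item The passage from $u$ to $\bar u$ is a form of the half-relaxed
    limit of Barles--Perthame \cite{BarPer87}.  Thanks to it, we never
    need a strong comparison principle for two solutions of
    \eqref{eq:p}.
  \end{enumerate}
\end{rems}

\section{Applications}
\label{sec:applications}

\subsection{The Dirichlet problem}
\label{sec:dirichlet}

Existence requires a barrier at each point of $B$.  We build one from
the functions $y_{\beta}$, which are pulled back from the rank-one
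spaces $M_{\{\beta\}}$.

\begin{lem}
  \label{th:barrier}
  There is a continuous function $b\geq0$ on $\Mb$, vanishing only at
  $\xi_0$, such that $\Lambda b$ is a supersolution on $M$ for every
  $\Lambda>0$.
\end{lem}
\begin{proof}
  Let $t_{\beta}=\log y_{\beta}$.  Its gradient is the left-invariant
  field $H_{\beta}$, so its Hessian is left-invariant.  The Koszul
  formula gives $\nabla_HH_{\beta}=0$ for $H\in\fa$.  Using
  \eqref{eq:trace}, we therefore have
  \begin{equation}
    \label{eq:hess}
    \nabla^2t_{\beta}(\fa,\cdot)=0,\qquad
    \Delta t_{\beta}=-\trace_{\fs}\ad H_{\beta}<0.
  \end{equation}
  For $\delta\in(0,1/2)$, to be chosen, define
  \begin{equation*}
    \sigma=\sum_{\beta\in\Pi}y_{\beta}^{\delta},\qquad
    \theta(na)=|\log n|^2,\qquad w=\sigma+\theta.
  \end{equation*}
  We work where $w\leq1$, and $c,C$ denote positive constants
  independent of $\delta$.

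  The left-invariant fields in $\fa$ annihilate $\theta$.  For
  $X\in\g_{\alpha}$, the function $X\theta$ is $e^{\alpha(\log a)}$
  times a smooth function of $n$, and
  $e^{\alpha(\log a)}\leq\max_{\beta}y_{\beta}\leq\sigma^{1/\delta}$.
  Differentiating once more and setting
  $\eta=\delta^{-1}\sigma^{1/\delta-1}$, we find
  \begin{equation*}
    |\nabla\theta|+|\nabla^2\theta|\leq C\sigma^{1/\delta}
    =C\delta\sigma\eta.
  \end{equation*}
  Moreover,
  \begin{equation*}
    \nabla w=\delta\sum_{\beta}y_{\beta}^{\delta}H_{\beta}+\nabla\theta,
    \qquad
    \nabla^2w=\delta\sum_{\beta}y_{\beta}^{\delta}
    \bigl(\nabla^2t_{\beta}+\delta\,dt_{\beta}^2\bigr)+\nabla^2\theta.
  \end{equation*}
  The $H_{\beta}$ are linearly independent, so the $\fa$-part of
  $\nabla w$ has length at least $c\delta\sigma$.  Its $\fn$-part is
  $\nabla\theta$.  Thus $\nabla w\neq0$, and the $\fn$-part of
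  $\nu=\nabla w/|\nabla w|$ has length at most $C\eta$.  Now
  \eqref{eq:hess} gives
  \begin{equation*}
    \Delta w\leq\delta\sigma(-c+C\delta+C\eta),\qquad
    |\nabla^2w(\nu,\nu)|\leq C\delta\sigma(\eta^2+\delta+\eta).
  \end{equation*}
  Fix $\delta$ small, and then $\eps\in(0,1/2)$ so small that $\eta$
  is small on $\{w<2\eps\}$.  On this set,
  $\Delta w+\kappa\nabla^2w(\nu,\nu)<0$ for all $\kappa$ within the
  bound that follows \eqref{eq:nondiv}.  Hence $\Lambda w$ is a
  supersolution there, for every $\Lambda>0$.

  Finally, $w$ extends continuously to the chart
  $N\times[0,\infty)^{\Pi}$, where it is proper and vanishes only at
  $\xi_0$.  Let $b=\min\{w,\eps\}$ on the chart and $b=\eps$
  elsewhere.  Then $b$ is continuous on $\Mb$, and $\Lambda b$ is a
  supersolution by Lemma~\ref{th:basic}\eqref{it:sup}.
\end{proof}

\begin{thm}
  \label{th:dirichlet}
  For each $\phi\in C(B)$, there is exactly one bounded solution
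  $u_{\phi}$ on $M$ with limit $\phi(\xi)$ at every $\xi\in B$.  It
  extends continuously to $\Mb$.  Its restriction to a component $F$
  is a solution, which depends only on the restriction of $\phi$ to
  $\Fb\cap B$.  Moreover, $\phi\leq\phi'$ implies
  $u_{\phi}\leq u_{\phi'}$.
\end{thm}
\begin{proof}
  Extend $\phi$ to a function $\Phi\in C(\Mb)$ which is smooth on $M$,
  and let $u$ be the solution given by Lemma~\ref{th:sandwich}.  Take
  $\xi=k\xi_0\in B$ and $\eps>0$.  By compactness of $\Mb$, there is
  $\Lambda>0$ such that
  \begin{equation*}
    |\Phi-\phi(\xi)|\leq\eps+\Lambda\, b\circ k^{-1}.
  \end{equation*}
  By Lemmas~\ref{th:sandwich} and~\ref{th:barrier}, the same
  inequality holds on $M$ with $u$ in place of $\Phi$.  Therefore
  $u^*=u_*=\phi$ on $B$.

  Theorem~\ref{th:comparison}, with $v=u$, now gives $u^*\leq u_*$ on
  $\Mb$, so that $u$ extends continuously.  By
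  Theorem~\ref{th:descent}, the extension is both a subsolution and a
  supersolution on each component.  Uniqueness and the remaining
  assertions follow from Theorem~\ref{th:comparison}.
\end{proof}

\subsection{Separation of points}
\label{sec:separation}

Uniqueness gives $u_{\phi}\circ g=u_{\phi\circ g}$ for $g\in G$.  We
use this to recover $\Mb$ from the solutions.

\begin{cor}
  \label{th:separation}
  The functions $u_{\phi}$, $\phi\in C(B)$, separate the points of
  $\Mb$.
\end{cor}
\begin{proof}
  Suppose first that $z,z'$ lie in different components $F,F'$.  By
  (F3), we may assume that some $\xi\in\Fb\cap B$ is not in the
  closure of $F'$.  Choose $\phi\geq0$ which is positive at $\xi$ and
  vanishes at the points of $B$ in the closure of $F'$.  Then
  $u_{\phi}(z')=0$ by Theorem~\ref{th:dirichlet}, while
  $u_{\phi}(z)>0$ by (E3).

  Now suppose that $z\neq z'$ lie in one component and are not
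  separated.  We may assume that this component is $F_{\Theta}$ and
  that $z$ corresponds to $o$.  The set
  \begin{equation*}
    L=\{g\in G^{\Theta}:u_{\phi}(gz)=u_{\phi}(z)
    \text{ for all }\phi\in C(B)\}
  \end{equation*}
  is a closed subgroup which strictly contains the maximal compact
  subgroup $G^{\Theta}\cap K$.  That subgroup is its own normaliser,
  so the Lie algebra of $L$ meets $\fp$ in a non-zero
  $(G^{\Theta}\cap K)$-submodule.  Thus $L$ contains a noncompact
  simple factor $G_1$ of $G^{\Theta}$.  Since $G_1$ is normal, every
  $u_{\phi}$ is $G_1$-invariant on $F_{\Theta}$, and hence on its
  closure, which contains $\xi_0$.  Every $\phi\in C(B)$ is then
  constant on $G_1\xi_0$.  This is absurd, since $G_1\cap N$ is
  non-trivial and moves $\xi_0$.
\end{proof}

\section{Bounded minimal graphs}
\label{sec:graphs}

In this section, ``solution'' refers to \eqref{eq:min}, which we write
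as
\begin{equation}
  \label{eq:min2}
  \Delta u=\frac{\nabla^2u(\nabla u,\nabla u)}{1+|\nabla u|^2}.
\end{equation}
The right side is quadratically small in $\nabla u$, and this lets us
compare solutions with harmonic functions.  The argument is
independent of \S\ref{sec:descent}.

\subsection{Poisson integrals}
\label{sec:poisson}

A function $u$ has \emph{admissible limit} $c$ at $g\xi_0\in B$ if
$u(gax)\to c$, locally uniformly in $x\in M$, as $a\in A$ varies with
$\beta(\log a)\to-\infty$ for all $\beta\in\Pi$.  We say that $u$ has
\emph{boundary values} $\phi$ if it has admissible limit $\phi(\xi)$
at almost every $\xi\in B$.  The Poisson integral
\begin{equation*}
  \cP\phi(go)=\int_K\phi(gk\xi_0)\,dk
\end{equation*}
is a bijection from $L^{\infty}(B)$ onto the bounded harmonic
functions \cite{Fur63}, and $\cP\phi$ has boundary values $\phi$
\cite{Kor69,Sjo86}.

Let $P_t=e^{t\Delta}$ be the heat semigroup.  If $f$ is smooth,
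bounded and subharmonic, then $P_tf$ increases to a bounded harmonic
function as $t\to\infty$.  This has two consequences.
\begin{enumerate}
\item[(H1)] If $D\geq0$ is smooth, bounded and superharmonic with
  boundary values $0$, then $P_tD\to0$.  Indeed, the limit is a
  bounded harmonic function with boundary values $0$.
\item[(H2)] For $\phi,\phi'\in L^{\infty}(B)$, we have
  $P_t(\cP\phi\,\cP\phi')\to\cP(\phi\phi')$.  To see this, apply (H1)
  to $\cP(\phi^2)-(\cP\phi)^2$ and polarise.
\end{enumerate}

For $\phi\in L^{\infty}(B)$ and $\lambda>0$, set
\begin{equation*}
  v^{\pm}_{\lambda,\phi}=\pm\lambda^{-1}\log\cP(e^{\pm\lambda\phi}).
\end{equation*}
Both functions have boundary values $\phi$, and Jensen's inequality
gives $v^-_{\lambda,\phi}\leq\cP\phi\leq v^+_{\lambda,\phi}$.

\begin{lem}
  \label{th:exist}
  Every $\phi\in L^{\infty}(B)$ is the boundary value function of a
  bounded solution.
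\end{lem}
\begin{proof}
  By the Harnack inequality, interior estimates and homogeneity, there
  is $C_0$ such that $|\nabla^2\log h|\leq C_0$ for every positive
  harmonic function $h$ on $M$.  So $v=\lambda^{-1}\log h$ has
  $\Delta v=-\lambda|\nabla v|^2$ and $|\nabla^2v|\leq C_0/\lambda$.
  In view of \eqref{eq:min2}, $v$ is a supersolution once
  $\lambda^2\geq C_0$.  For such $\lambda$, Lemma~\ref{th:sandwich}
  with $\Phi=\cP\phi$ gives a solution between $v^-_{\lambda,\phi}$
  and $v^+_{\lambda,\phi}$.
\end{proof}

\begin{lem}
  \label{th:fatou}
  Every bounded solution $u$ has boundary values
  $\phi\in L^{\infty}(B)$, and
  $v^-_{\lambda,\phi}\leq u\leq v^+_{\lambda,\phi}$ for all large
  $\lambda$.
\end{lem}
\begin{proof}
  By (E2), $\nabla^2u$ is bounded, so that
  $|\Delta u|\leq C|\nabla u|^2$.  For $\lambda\geq C$, the functions
  $f_{\pm}=e^{\pm\lambda u}$ are therefore subharmonic.  Write
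  $h_{\pm}=\cP\psi_{\pm}$ for the limits of $P_tf_{\pm}$.  Then
  $h_{\pm}\geq f_{\pm}$ and $P_t(h_{\pm}-f_{\pm})\to0$.  Since
  $f_+f_-=1$, it follows that $P_t(h_+h_-)\to1$.  By (H2),
  $\psi_+\psi_-=1$ almost everywhere, so
  $\psi_{\pm}=e^{\pm\lambda\phi}$ for some $\phi\in L^{\infty}(B)$.
  The inequalities $f_{\pm}\leq h_{\pm}$ now read
  $v^-_{\lambda,\phi}\leq u\leq v^+_{\lambda,\phi}$.  Thus $u$ has
  boundary values $\phi$, which shows in turn that $\phi$ does not
  depend on $\lambda$.
\end{proof}

\subsection{Uniqueness}
\label{sec:uniqueness}

We compare two solutions by showing that a weighted high power of
their difference behaves like a subharmonic function when integrated
against the resolvent kernel.

\begin{lem}
  \label{th:unique}
  Let $u,u'$ be bounded solutions with boundary values
  $\phi\leq\phi'$.  Then $u\leq u'$.
\end{lem}
\begin{proof}
  Add a common constant so that $u\geq0$, and put $w=u-u'$.  By
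  Lemma~\ref{th:fatou}, for large $\lambda$,
  \begin{equation}
    \label{eq:D}
    w_+\leq D:=v^+_{\lambda,\phi'}-v^-_{\lambda,\phi'}.
  \end{equation}
  The function $D$ satisfies the hypotheses of (H1), so $P_tD\to0$.

  Fix a non-zero $\eta\in C_c^{\infty}(M)$ with $\eta\geq0$.  For
  $s\in(0,1]$, let
  \begin{equation*}
    \omega=\omega_s=\int_0^{\infty}e^{-st}P_t\eta\,dt.
  \end{equation*}
  This is positive and integrable, with $\Delta\omega=s\omega-\eta$.
  Moreover, $|\nabla\omega|/\omega$ is bounded independently of $s$.
  Away from the support of $\eta$, this follows from the Harnack
  inequality and interior estimates.  Near the support, it follows
  from interior estimates and $\omega_1\leq\omega_s\leq\omega_0$,
  where $\omega_0$ is the Green potential of $\eta$.

  We have $\Div(T\nabla w)=0$, where $T$ is the symmetric endomorphism
  field
  \begin{equation*}
    T=\int_0^1d\cA(\nabla u-t\nabla w)\,dt.
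  \end{equation*}
  The first two derivatives of $u$ and $w$ are bounded.  Also
  $d\cA(\zeta)=I+O(|\zeta|^2)$, with derivative $O(|\zeta|)$.  Hence
  $c\leq T\leq1$ for some $c>0$, while $T-I$ and $\Div(T\nabla u)$ are
  $O(|\nabla u|^2+|\nabla w|^2)$.

  On the open set $\{w>0\}$, write $X=|\nabla\log w|$ and
  $Y=|\nabla u|$.  Since $|\nabla w|\leq X\sup w$, there is $C_1$,
  independent of $s$, such that
  \begin{equation*}
    |T-I|^2+|\Div(T\nabla u)|\leq C_1(X^2+Y^2),\qquad
    |\nabla\omega|\leq C_1\omega.
  \end{equation*}
  Put $\Lambda=C_1^3/(2c)$, choose $\mu>0$ with
  $\mu(c\mu-C_1)\geq\Lambda+1$ and let $E=e^{\mu u}\geq1$.  Then, for
  some constant $C_2$,
  \begin{equation*}
    \Div(T\nabla E)\geq\mu E\bigl((c\mu-C_1)Y^2-C_1X^2\bigr)
    \geq(\Lambda+1)Y^2-C_2X^2
  \end{equation*}
  and $|\nabla E|\leq C_2Y$.

  For $q\geq3$, consider $Z=w_+^q\,e^{E}$.  This is a $C^2$ function
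  on $M$ which is bounded together with its first two derivatives.  On
  $\{w>0\}$, set $f=\log Z=q\log w+E$.  Since
  $\Div(T\nabla\log w)\geq-X^2$, we have
  \begin{equation*}
    \Div(T\nabla Z)\geq
    Z\bigl(c|\nabla f|^2+(\Lambda+1)Y^2-(q+C_2)X^2\bigr).
  \end{equation*}
  On the other hand,
  \begin{equation*}
    |\ip{(T-I)\nabla Z,\nabla\omega}|
    \leq C_1\omega Z\,|T-I|\,|\nabla f|
    \leq\omega Z\Bigl(\frac c2|\nabla f|^2+\Lambda(X^2+Y^2)\Bigr).
  \end{equation*}
  Together, these give
  \begin{multline}
    \label{eq:pointwise}
    \omega\Div(T\nabla Z)+\ip{(T-I)\nabla Z,\nabla\omega}\\
    \geq\omega Z\Bigl(\frac c2|\nabla f|^2+Y^2-(q+C_2+\Lambda)X^2\Bigr).
  \end{multline}
  But $X^2\leq2q^{-2}(|\nabla f|^2+C_2^2Y^2)$, so we may fix $q$,
  independently of $s$, such that the right side is non-negative.  The
  left side vanishes where $w\leq0$.

  As $M$ is complete and $\omega,\nabla\omega,\Delta\omega$ are
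  integrable, we may integrate by parts.  The integral of the left
  side of \eqref{eq:pointwise} is then
  $-\int\ip{\nabla Z,\nabla\omega}=\int Z\Delta\omega$.  Using
  \eqref{eq:D} and the boundedness of $w$ and $E$, we conclude that
  \begin{equation*}
    \int Z\eta\leq s\int Z\omega_s\leq Cs\int D\omega_s
    =C\int_0^{\infty}se^{-st}\Bigl(\int\eta\,P_tD\Bigr)dt.
  \end{equation*}
  The right side tends to $0$ with $s$.  So $w\leq0$ wherever
  $\eta>0$, and $\eta$ was arbitrary.
\end{proof}

Lemmas~\ref{th:exist}, \ref{th:fatou} and~\ref{th:unique} prove:

\begin{thm}
  \label{th:graphs}
  Let $M$ be a Riemannian symmetric space of noncompact type.  Every
  bounded solution of \eqref{eq:min} on $M$ has boundary values, and
  taking boundary values is an order-preserving bijection from the
  bounded solutions onto $L^{\infty}(B)$.
\end{thm}

\begin{commentary}
  \leavevmode
  \begin{enumerate}
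  \item In rank one, Theorem~\ref{th:dirichlet} is contained in the
    work of Holopainen \cite{Hol02} for \eqref{eq:p} and of
    Ripoll--Telichevesky \cite{RipTel15} for \eqref{eq:min}.  The case
    of $H^2\times\R$ goes back to Nelli--Rosenberg \cite{NelRos02}.
    In higher rank, pulling these solutions back along the retractions
    of \cite{Bur24} already gives non-constant bounded solutions, but
    only ones that are constant on the fibres.
  \item The nearest result to Theorem~\ref{th:graphs} that we know is
    the Fatou theorem of Collin--Rosenberg \cite{ColRos10} for minimal
    graphs over a Euclidean disc.  The exponentials in
    \S\ref{sec:poisson} are the classical Hopf--Cole substitution.
    Lemma~\ref{th:unique} was suggested by the principle that harmonic
    measure is stable under square-integrable changes of the
    coefficients, as in Fefferman--Kenig--Pipher \cite{FKP91}.
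  \item Theorem~\ref{th:graphs} does not extend to \eqref{eq:p} in
    general.  Suppose that a simple root $\beta$ has $m_{\beta}\geq2$
    and $m_{2\beta}=0$, as happens whenever $G$ is complex.  Then
    $M_{\{\beta\}}$ is conformal to a Euclidean half-space of
    dimension $m_{\beta}+1$, and \eqref{eq:p} is conformally invariant
    there for $p=m_{\beta}+1>2$.  Wolff \cite{Wol07} constructed, for
    each $p>2$, a bounded $p$-harmonic function on the half-plane
    whose vertical limits exist only on a null set.  Extend it to the
    half-space so that it is independent of the other variables, and
    pull it back by $\pi_{\{\beta\}}$.  By
    Proposition~\ref{th:pullback}, the result is a bounded
    $p$-harmonic function on $M$, and it has admissible limits almost
    nowhere on $B$.
  \end{enumerate}
\end{commentary}

\end{document}
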